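\documentclass[preprint,prb,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\RR}{\mathbb{R}}
\begin{document}

\title{THE OPTIMAL RATE OF THERMALIZATION. A LEE-YANG APPROACH.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time $\beta\hbar$ has been proposed as the natural unit for the approach to equilibrium. We determine the number that multiplies it. For any affine family of Hamiltonians of a finite quantum system, the fastest exponential relaxation to the Gibbs state that a bath can produce, without knowing which Hamiltonian is present, has rate exactly $R/\beta\hbar$. Here $R$ is the distance from the real Hamiltonians to the complex zeros of the partition function. For every smaller rate and every bounded range of Hamiltonians we construct a dynamics that obeys an $\mathbf H$-theorem at all times. We always have $R\ge\pi$, with equality for the family of all Hamiltonians in any dimension. For a large Ising ferromagnet with two coexisting phases of magnetization $\pm m$, $R$ tends to $\pi/m$. The results extend to strong coupling and to the position distribution of interacting particles.
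\end{abstract}
\maketitle

\section{Introduction}
In physics a scale is often recognized well before its coefficient is known. The uncertainty relation, for example, was an estimate before it became an inequality with a best constant. The thermal time $\tau=\beta\hbar$ has a similar history. It is the width of the strip of analyticity in the KMS condition (\cite{HHW}), and it converts the modular flow into physical time (\cite{CR}). Badiali (\cite{badiali}) recovered it from the closed paths that build the partition function, and argued that thermodynamic evolution should be measured in this unit. He also gave an $\mathbf H$-theorem for free particles whose density obeys a diffusion equation, in the thermodynamic limit and for $t\gg\tau$. This leaves open how fast equilibrium can actually be reached.

The same scale is now central to the discussion of Planckian dissipation (\cite{HM}). It bounds the growth of chaos (\cite{MSS}) and the onset of hydrodynamics (\cite{QMD}). For thermalization itself some care is needed, because a known Gibbs state can be swapped into the system instantly. Abiuso, Rolandi, Calsamiglia, Sekatski and Perarnau-Llobet (\cite{abiuso}) therefore required the same bath, which they call a machine, to thermalize a range of Hamiltonians. They proved that it needs a time $t\ge\chi\tau$, and that this is attained when the range consists of two Hamiltonians. Their bound has recently been extended to strong coupling (\cite{JCP}). In both works $\chi\le1/2$, however small the tolerated error $\varepsilon$. In the other direction, quantum Gibbs samplers reach an error $\varepsilon$ at a cost polylogarithmic in $1/\varepsilon$, with factors that involve a mixing time (\cite{CKG}).

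We close this gap in the limit of small error and wide range. The time needed is
\begin{equation}
t\simeq\frac{\beta\hbar}{R}\,\ln\frac1\varepsilon ,
\label{intro}
\end{equation}
where $R$ is fixed by the zeros of the partition function, in the sense of Lee and Yang (\cite{LY}). The precise form is (\ref{time}) below. It holds in every finite dimension, and the Hamiltonians need not commute.

Several of the tools are borrowed. The link between analyticity and approximation by functions of exponential type is due to Bernstein (\cite{akhiezer}), and our lower bound on the time is a continuous form of the polynomial method (\cite{beals}). Adding rare random corrections to a rough approximation follows the simulation of coins by Nacu and Peres (\cite{NP}). Random sampling of Fourier terms is used in quantum algorithms (\cite{LT}). A different relation between Lee-Yang zeros and real time, through the decoherence of a probe, was found by Wei and Liu (\cite{WL}).

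The plan is the following. Section II defines the allowed dynamics and the number $R$. In section III we show that no rate exceeds $R/\tau$. In section IV we reach this rate and derive the $\mathbf H$-theorem. Section V treats spins, strong coupling and particles, and section VI concludes.

\section{Statistical mechanics in complex fields}
Let the system have finite dimension $d$, and let its Hamiltonian depend on unknown parameters $x\in\RR^n$:
\begin{equation}
\beta H(x)=K(x)=K_0+W(x),\qquad W(x)=\sum_{j=1}^n x_jW_j .
\end{equation}
The Hermitian matrices $K_0,W_j$ are known, and $1,W_1,\dots,W_n$ are linearly independent. We use the reduced time $s=t/\tau$, so that free evolution is $e^{-isK(x)}$. Besides the Euclidean norm $|y|$ we use
\begin{equation}
\|y\|=\lambda_{\max}(W(y))-\lambda_{\min}(W(y)).
\end{equation}
For $z=x+iy\in\mathbb C^n$ we put $E(z)=e^{-K(z)}$, $Z(z)=\Tr E(z)$ and $\rho(z)=E(z)/Z(z)$. For real $x$, $\rho(x)$ is the Gibbs state.

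\subsection{Dynamics allowed to a bath}
As in (\cite{abiuso}), the bath may do anything that does not depend on $x$. An elementary machine is an auxiliary system, an initial joint state and a sequence of instantaneous joint unitaries, all independent of $x$. Between these unitaries the system evolves under $K(x)$. We write $\rho_s(x)$ for the reduced state of the system at time $s$.

A \emph{machine} is any limit of elementary ones, taken in trace norm at each $s$ and $x$. By Trotter's formula this includes Hamiltonian coupling to a bath, of any strength. It also includes random choices, measurements and feedback.

For an elementary machine with initial state $\Omega$ and total evolution $U(x)$, the output has the entire extension $\rho_s(z)=\mathrm{Tr}_{\rm aux}[U(z)\Omega U(\bar z)^\dagger]$. Since $-iK(z)=-iK(x)+W(y)$, the operator norms of $U(z)$ and $U(\bar z)$ are at most $e^{s\lambda_{\max}(W(y))}$ and $e^{-s\lambda_{\min}(W(y))}$. Hence
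\begin{equation}
\|\rho_s(x+iy)\|_1\le e^{s\|y\|}.
\label{type}
\end{equation}
By Vitali's theorem (\cite{AN}), the output of every machine is entire and satisfies (\ref{type}).

A \emph{protocol} assigns a machine to each deadline $s$. A single machine observed at all times is a special case. We say that a protocol \emph{achieves the rate} $\gamma$ if
\begin{equation}
\limsup_{s\to\infty}\frac1s\ln\|\rho_s(x)-\rho(x)\|_1\le-\gamma
\qquad\text{for every }x\in\RR^n .
\label{rate}
\end{equation}
No uniformity in $x$ is required. The physical rate is $\gamma/\tau$.

\subsection{Zeros of the partition function}
Define
\begin{equation}
R=\inf\{\|y\|:\ Z(x+iy)=0\text{ for some }x\in\RR^n\}.
\label{R}
\end{equation}
The matrix $E(z)$ never vanishes. Therefore $R$ is also the width of the largest tube $\{\|y\|<R\}$ to which $\rho$ extends holomorphically.

Stahl's theorem (\cite{stahl}), which proved the Bessis-Moussa-Villani conjecture, states that for Hermitian $A$ and $A'$ one has $\Tr e^{A-\zeta A'}=\int e^{-\zeta u}d\mu(u)$, where $\mu$ is a positive measure on $[\lambda_{\min}(A'),\lambda_{\max}(A')]$. Take $A=-K(x)$, $A'=W(y)$ and $\zeta=i$. If $\|y\|<\pi$, all the phases $e^{-iu}$ lie in an arc of length $\|y\|$, so $|Z(x+iy)|\ge Z(x)\cos(\|y\|/2)>0$. Thus
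\begin{equation}
R\ge\pi .
\label{pi}
\end{equation}

We now list the properties that will be used later. Let $\sigma=1/d$ be the maximally mixed state and put $\|X\|_\sigma=d\|X\|_{\rm op}$. Then $\|X\|_1\le\|X\|_\sigma$, and $\pm X\le\|X\|_\sigma\,\sigma$ for Hermitian $X$. Below, $C$ denotes constants that may change from line to line.
\begin{enumerate}
\item[(a)] $E$ and $Z$ are entire, $\|E(z)\|_\sigma+|Z(z)|\le Ce^{C|z|}$, and $Z(x)\ge C^{-1}e^{-C|x|}$.
\item[(b)] On each bounded set of real $x$ we have $\rho(x)\ge w\sigma$ for some $w>0$.
\item[(c)] If $\rho\ge w\sigma$, the relative entropy $D(\rho'\|\rho)=\Tr\rho'(\ln\rho'-\ln\rho)$ obeys
\begin{equation}
\tfrac12\|\rho'-\rho\|_1^2\le D(\rho'\|\rho)\le w^{-1}\|\rho'-\rho\|_\sigma^2 .
\label{pinsker}
\end{equation}
\item[(d)] Any finite set of pure states satisfies $|\psi\rangle\langle\psi|\le C_0\sigma$ for some $C_0$.
\end{enumerate}
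The first inequality in (\ref{pinsker}) is Pinsker's. The second follows from $\ln u\le u-1$, which gives $D(\rho'\|\rho)\le\Tr[(\rho'-\rho)^2\rho^{-1}]$.

Property (a) implies that, for each compact set $Y\subset\{\|y\|<R\}$,
\begin{equation}
\|\rho(x+iy)\|_\sigma\le Ce^{C|x|},\qquad x\in\RR^n,\ y\in Y .
\label{growth}
\end{equation}
Indeed, on a complex ball of any fixed radius centred at $x$, the subharmonic function $\ln|Z|$ is at most $C(1+|x|)$. Its mean is at least $\ln Z(x)\ge-C(1+|x|)$. So the integral of $\big|\ln|Z|\big|$ over this ball is at most $C(1+|x|)$. In the tube, $\ln\|\rho\|_\sigma=\ln\|E\|_\sigma-\ln|Z|$ is also subharmonic. Bounding its value at $x+iy$ by its mean over a small ball of fixed radius gives (\ref{growth}). By Cauchy's estimates, each derivative of $\rho$ obeys a bound of the same form on $\RR^n$.

\section{The limiting rate of relaxation}
Suppose that a protocol achieves a rate $\gamma>0$. For integer $k$ put $Q_k=\rho_{k+1}-\rho_k$, and fix $z=x+iy$. The function
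\[
\zeta\mapsto\ln\|Q_k(x+\zeta y)\|_1-(k+1)\|y\|\,\mathrm{Im}\,\zeta
\]
is subharmonic. By (\ref{type}) it is at most $\ln2$ in the closed upper half plane. Its value at $\zeta=i$ is therefore bounded by its Poisson integral:
\begin{equation}
\ln\|Q_k(z)\|_1\le(k+1)\|y\|+\int_{-\infty}^{\infty}\ln\|Q_k(x+uy)\|_1\,\frac{du}{\pi(1+u^2)} .
\end{equation}
The logarithm under the integral is at most $\ln 2$. We divide by $k$ and use Fatou's lemma with (\ref{rate}). This gives
\begin{equation}
\limsup_{k\to\infty}\frac1k\ln\|Q_k(z)\|_1\le\|y\|-\gamma
\qquad\text{for all }z\in\mathbb C^n.
\end{equation}

Hartogs' lemma (\cite{klimek}) states the following. If a sequence of subharmonic functions is locally uniformly bounded above and has upper limit at most $c$ at each point, then on each compact set it is eventually at most $c+\epsilon$, for any $\epsilon>0$. We apply it to $k^{-1}\ln\|Q_k\|_1$ on each tube $\|y\|<\gamma'$ with $\gamma'<\gamma$. It follows that $\sum_kQ_k$ converges locally uniformly in the tube $\|y\|<\gamma$. So $\rho_k$ converges there to a holomorphic function, which equals $\rho$ at real points. The Gibbs state thus extends holomorphically to this tube, and
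\begin{equation}
\gamma\le R .
\label{nogo}
\end{equation}

The same limit applies to baths designed for bounded ranges, because of the following remark. Suppose that for each integer $l$ some protocol has error at most $C_le^{-\gamma_ls}$ on the ball $|x|\le l$, and that $\gamma_l\to\gamma$. At the deadline $s$ use protocol number $l(s)$, where $l(s)\to\infty$ so slowly that $\ln C_{l(s)}=o(s)$. The resulting protocol achieves the rate $\gamma$. We call this the diagonal argument.

\section{Derivation of an optimal $\mathbf H$-theorem}
The $\mathbf H$ function of a machine is
\begin{equation}
\mathbf H(s)=-D(\rho_s\|\rho)=-\Tr\rho_s\ln\rho_s-\beta\,\Tr\rho_sH-\ln Z .
\end{equation}
Fix a compact set $B\subset\RR^n$ and numbers $0<\gamma<\gamma_1<r<R$. Fix also a positive definite initial state $\omega$ that differs from all the $\rho(x)$ with $x\in B$. We shall build one machine for which $\mathbf H$ is monotonic and vanishes like $e^{-2\gamma s}$ throughout $B$.

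The idea is to expand $\rho(x)$ in waves $e^{i\xi\cdot x}$. The zeros of $Z$ control how fast the coefficients decrease. Each wave can be measured by interferometry, in a time given by the norm of $\xi$ dual to $\|y\|$.

\subsection{Fourier expansion of the equilibrium state}
To a unit vector $\psi$ associate $c(\psi)\in\RR^n$, with components $\langle\psi|W_j|\psi\rangle$. Then $\|y\|$ is the supremum of $(c(\psi)-c(\psi'))\cdot y$ over all pairs. Choose $\lambda$ with $r/R<\lambda<1$. By compactness of the unit sphere of $\RR^n$ there are finitely many vectors $\psi_i$, with $c_i=c(\psi_i)$, such that the symmetric polytope $P=\mathrm{conv}\{c_i-c_j\}$ satisfies $\max_{\xi\in P}\xi\cdot y\ge\lambda\|y\|$ for all $y$. Put
\[
Y=\{y:\ \xi\cdot y\le r\text{ for all }\xi\in P\},\qquad
\nu(\xi)=\min\{u\ge0:\ \xi\in uP\}.
\]
The set $Y$ is compact, convex and symmetric, and it lies in $\{\|y\|<R\}$. By duality, $\max_{y\in Y}\xi\cdot y=r\nu(\xi)$.

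Choose $\kappa>0$ so small that $\kappa|y|^2/2\le(r-\gamma_1)/2$ on $Y$, and then $L$ so large that $\kappa L^2/2>\gamma_1$. Let $\theta$ be smooth and compactly supported, with $0\le\theta\le1$ and $\theta=1$ within distance $L$ of $B$. For $k\ge1$ define
\begin{equation}
\theta_k(z)=\Big(\frac{\kappa k}{2\pi}\Big)^{n/2}\int\theta(x')\,e^{-\kappa k\sum_j(z_j-x'_j)^2/2}\,dx' ,
\end{equation}
and set $g=\theta\,(\rho-\sigma)$ and $g_k=\theta_k\,(\rho-\sigma)$. These are traceless and Hermitian on $\RR^n$. We write
\[
f(x)=\int\hat f(\xi)e^{i\xi\cdot x}d\xi,\qquad
\|f\|_A=\int\|\hat f(\xi)\|_\sigma\,d\xi ,
\]
so that $\|f(x)\|_\sigma\le\|f\|_A$. Our approximation to $\rho-\sigma$ is
\begin{equation}
p_k(x)=\int_{kP}\hat g_k(\xi)\,e^{i\xi\cdot x}d\xi .
\end{equation}
It is also traceless and Hermitian, since $P=-P$.

We have $|\theta_k(x+iy)|\le e^{\kappa k|y|^2/2}\theta_k(x)$, and $\int\theta_k(x)e^{C|x|}dx$ is bounded in $k$. In the integral defining $\hat g_k(\xi)$ we shift $x$ to $x-iy$, where $y\in Y$ and $\xi\cdot y=r\nu(\xi)$. Using (\ref{growth}) we get
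\begin{equation}
\|\hat g_k(\xi)\|_\sigma\le Ce^{k(r-\gamma_1)/2-r\nu(\xi)} .
\end{equation}
Since $\int_{\nu(\xi)>k}e^{-r\nu(\xi)}d\xi\le Ck^{n-1}e^{-rk}$, this gives
\begin{equation}
\|g_k-p_k\|_A\le Ce^{-\gamma_1k}.
\label{tail}
\end{equation}
On $B$, the Gaussian tail bound gives $0\le1-\theta_k\le Ce^{-\gamma_1k}$. Therefore
\begin{equation}
\|\sigma+p_k(x)-\rho(x)\|_\sigma\le Ce^{-\gamma_1k},\qquad x\in B .
\label{approx}
\end{equation}

We also need the successive corrections to be summable. Note that $\theta_k=e^{v\Delta/2}\theta$ with $v=1/\kappa k$, and that the derivative of this function in $v$ is $\frac12e^{v\Delta/2}\Delta\theta$. Every spatial derivative of the latter has a norm in $L^1(e^{C|x|}dx)$ that is bounded for $0\le v\le1/\kappa$. Integration by parts gives
\[
\|f\|_A\le C\sum_{|\alpha|\le n+1}\int\|\partial^\alpha f\|_\sigma\,dx .
\]
With the bounds on the derivatives of $\rho$, it follows that $v\mapsto(e^{v\Delta/2}\theta)(\rho-\sigma)$ is Lipschitz for $\|\cdot\|_A$. Hence $\|g_k-g\|_A\le C/k$ and $\|g_{k+1}-g_k\|_A\le C/k^2$. Together with (\ref{tail}), this yields
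\begin{equation}
\|p_k-g\|_A\to0,\qquad \sum_k\|p_{k+1}-p_k\|_A<\infty .
\label{sum}
\end{equation}

\subsection{Operations available to the bath}
\emph{Holding.} The machine can hold the system in any known state, possibly time dependent. It swaps in a fresh copy at intervals $\epsilon$, and we let $\epsilon\to0$.

\emph{Probing.} This is a coherent form of the Zeno effect (\cite{MS}). Let the machine carry a register with orthogonal labels. To each label attach a schedule $\psi(u)$, $0\le u\le s$, which is piecewise constant with values among the $\psi_i$. At each step of length $\epsilon$ the machine does three things.
\begin{enumerate}
\item It takes a blank copy of the system and, controlled by the label, turns it into $\psi(u)$.
\item It swaps this copy with the system for the duration of the step.
\item It swaps back and undoes the controlled preparation.
\end{enumerate}
The amplitude for all the copies to return blank is
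\begin{equation}
\prod_{\rm steps}\langle\psi(u)|e^{-i\epsilon K(x)}|\psi(u)\rangle
\ \longrightarrow\
\exp\Big(-i\int_0^s\langle\psi(u)|K(x)|\psi(u)\rangle\,du\Big).
\end{equation}
The limit has modulus one, so the only effect is this phase on the label. The part due to $K_0$ is known and can be cancelled. What remains is $\exp(-i\,x\cdot\int c(\psi(u))du)$. While it is being probed, the system is in a known mixture of the $\psi_i$ that does not depend on $x$.

\emph{Producing a correction.} Let $q$ be traceless and Hermitian, with $\hat q$ supported in $kP$ and $\|q\|_A=a>0$. We claim that after probing for a time $k$ the machine can hold the system in the mean state
\begin{equation}
\sigma+\frac{q(x)}{2a}.
\label{corr}
\end{equation}
Write $q(x)=\int[A(\xi)\cos\xi\cdot x+A'(\xi)\sin\xi\cdot x]\,d\xi$, where $A=(\hat q+\hat q^\dagger)/2$ and $A'=i(\hat q-\hat q^\dagger)/2$. The machine draws $\xi$ with density $\|\hat q(\xi)\|_\sigma/a$. Using a fixed triangulation of $P$, it writes $\xi=\sum u_{ij}(c_i-c_j)$ with $u_{ij}\ge0$ and $\sum u_{ij}=k$.

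It then probes with an equal superposition of two labels. For each pair $(i,j)$, during a time $u_{ij}$, the first label uses $\psi_i$ and the second uses $\psi_j$. The relative phase is $e^{-i\xi\cdot x}$. A measurement of the register therefore gives an outcome $\pm1$ whose mean is $\cos\xi\cdot x$ or $\sin\xi\cdot x$, according to the basis used. Each basis is chosen with probability $1/2$. The machine finally holds $\sigma\pm A/\|\hat q\|_\sigma$ or $\sigma\pm A'/\|\hat q\|_\sigma$, respectively. These are density matrices, and their average is (\ref{corr}).

\emph{Estimating the parameters.} Choose $n$ linearly independent vectors $e_1,\dots,e_n$ among the $c_i-c_j$. For $e_l=c_i-c_j$, take a register $L^2[0,T]$ in the uniform state. The label $u$ uses $\psi_i$ for a time $u$ and $\psi_j$ for a time $T-u$. Up to a global factor, it acquires the phase $e^{-iu\,e_l\cdot x}$. Measuring the variable conjugate to $u$ gives $e_l\cdot x+\eta_l/T$, where $\eta_l$ has the characteristic function $\max(1-|\cdot|,0)$, whatever $x$ and $T$.

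In a time $nT$ the machine thus obtains an estimate $\hat x=x+\eta/T$. The noise $\eta$ has a fixed law, and its characteristic function $\varphi$ is continuous with compact support. The mean $\bar g(x)$ of $g(\hat x)$ has the Fourier transform $\hat g(\xi)\varphi(\xi/T)$. This has compact support, and by dominated convergence
\begin{equation}
\|\bar g-g\|_A\to0\qquad(T\to\infty).
\label{est}
\end{equation}

\subsection{Construction of the dynamics}
By (b) there is $w\in(0,1)$ such that $\omega\ge w\sigma$, and $\rho\ge w\sigma$ on the support of $\theta$. Then $\sigma+g=(1-\theta)\sigma+\theta\rho\ge w\sigma$ everywhere. Consequently $\sigma+g(\hat x)/(1-w)$ is a density matrix for every $\hat x$.

Given $T$, take $k_0$ so large that the Fourier transform of $\bar g$ is supported in $k_0P$. Put
\[
q_{k_0}=p_{k_0}-\bar g,\qquad q_k=p_k-p_{k-1}\ \ (k>k_0),\qquad
a_k=\|q_k\|_A,\qquad a=\sum_{k\ge k_0}a_k .
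\]
Then $\hat q_k$ is supported in $kP$, and $\bar g+\sum_{j=k_0}^kq_j=p_k$. Let $C_0$ be the constant in (d) for the $\psi_i$. By (\ref{sum}) and (\ref{est}) we can choose $T$, then $k_0$, and an integer $M$, so that
\begin{equation}
(2a+1/M)(1+C_0)\le w .
\label{small}
\end{equation}
Let $s_0\ge\max(k_0,MnT)$ be an integer, to be fixed later. At time zero the machine draws one of the following tasks.
\begin{enumerate}
\item With probability $1-w$ it estimates $x$. It does so in one of $M$ consecutive time slots of length $nT$, chosen uniformly. From time $s_0$ on it holds $\sigma+g(\hat x)/(1-w)$.
\item With probability $2a_k$, for each $k\ge k_0$, it probes during $[0,k)$ to produce the correction $q_k$. From time $\max(k,s_0)$ on it holds the resulting state.
\item With the remaining probability $w-2a$ it does not probe. We call this the reserve task.
\end{enumerate}
Let $b_s$ be the probability that the machine is probing at time $s$, and let $\Pi_s$ be the contribution of this event to the state of the system. Both are known and independent of $x$, and $0\le\Pi_s\le b_sC_0\sigma$. The machine can therefore compensate for them, as follows.

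For $s<s_0$ we have $b_s\le2a+1/M$, so $\Pi_s\le w\sigma\le\omega$ by (\ref{small}). Whenever it is not probing, the machine holds $(\omega-\Pi_s)/(1-b_s)$. The mean state is then exactly $\omega$.

For $s\ge s_0$ put $k=\lfloor s\rfloor$. Only the corrections of order $j>k$ are still probing, so $b_s=2\sum_{j>k}a_j$. By (\ref{small}) the operator
\[
\Big(w-2\sum_{j=k_0}^ka_j\Big)\sigma-\Pi_s
\]
is positive. Its trace is $w-2a$, and the reserve task holds the corresponding normalized state. Adding all the contributions, we find the mean state
\[
(1-w)\sigma+\bar g+\sum_{j=k_0}^k(2a_j\sigma+q_j)+\Big(w-2\sum_{j=k_0}^ka_j\Big)\sigma=\sigma+p_k .
\]

Call the state produced by this machine $\tilde\rho_s$. By (\ref{approx}), for $x\in B$,
\begin{equation}
\tilde\rho_s=\omega\quad(s<s_0),\qquad
\|\tilde\rho_s-\rho\|_\sigma\le Ce^{-\gamma_1s}\quad(s\ge s_0),
\label{base}
\end{equation}
where $C$ does not depend on $s_0$.

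\subsection{Monotonicity of the $\mathbf H$ function}
Our final machine holds $\omega$ for a random time, exponentially distributed with rate $\gamma$, and then runs the preceding construction. The delay also averages over the instants at which a schedule jumps, so the conventions used at these instants do not matter. We have $\rho_s=\omega$ for $s\le s_0$. For $s'\ge s\ge s_0$,
\begin{equation}
\rho_{s'}=e^{-\gamma(s'-s)}\rho_s+\int_s^{s'}\gamma e^{-\gamma(s'-u)}\tilde\rho_u\,du .
\label{mix}
\end{equation}
In particular,
\begin{equation}
\rho_s-\rho=e^{-\gamma(s-s_0)}\Big[\omega-\rho+\gamma\int_{s_0}^se^{\gamma(u-s_0)}(\tilde\rho_u-\rho)\,du\Big].
\end{equation}
By (\ref{base}) the last term in the bracket has norm at most $Ce^{-\gamma_1s_0}$. On the other hand, $\delta=\min_{x\in B}\|\omega-\rho(x)\|_1$ is positive. For large $s_0$, (\ref{pinsker}) therefore gives
\begin{equation}
\frac{\delta^2}{8}\,e^{-2\gamma(s-s_0)}\le D(\rho_s\|\rho)\le Ce^{-2\gamma(s-s_0)} .
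\label{two}
\end{equation}
It also gives, for $u\ge s\ge s_0$,
\[
D(\tilde\rho_u\|\rho)\le Ce^{-2\gamma_1u}\le Ce^{-2\gamma_1s_0}e^{-2\gamma(s-s_0)} .
\]
We fix $s_0$ so large that the right side is at most half of the lower bound in (\ref{two}). The convexity of $D(\cdot\|\rho)$, applied to (\ref{mix}), now yields
\begin{equation}
D(\rho_{s'}\|\rho)\le\tfrac12\big(1+e^{-\gamma(s'-s)}\big)D(\rho_s\|\rho)<D(\rho_s\|\rho),
\qquad s'>s\ge s_0 .
\end{equation}

This completes the construction. Its optimality follows from (\ref{nogo}), Pinsker's inequality and the diagonal argument. We have proved the following.

\medskip\noindent
\textbf{Result 1 ($\mathbf H$-theorem).} \emph{Let $B$ be compact, let $0<\gamma<R$, and let $\omega$ be a positive definite state outside $\rho(B)$. There is a single machine, starting from $\omega$, such that for every $x\in B$ the function $\mathbf H$ is nondecreasing at all times, strictly increasing after a time $s_0$, and satisfies}
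\[
C^{-1}e^{-2\gamma t/\beta\hbar}\le-\mathbf H\le Ce^{-2\gamma t/\beta\hbar}.
\]
\emph{If $\gamma>R$, there is a compact $B$ on which no machine satisfies the upper bound.}

\medskip
Applying the diagonal argument to these machines, with $\gamma_l\uparrow R$, shows that the limit (\ref{nogo}) is attained.

\medskip\noindent
\textbf{Result 2 (optimal rate).} \emph{For every affine family of Hamiltonians in finite dimension, some protocol achieves the physical rate $R/\beta\hbar$, with $R$ given by (\ref{R}). No protocol achieves a larger rate.}

\medskip
Finally, let $t_\varepsilon(B)$ be the infimum of the times at which some machine has error at most $\varepsilon$ throughout $B$. Then
\begin{equation}
\sup_{B\ {\rm compact}}\ \limsup_{\varepsilon\to0}\ \frac{t_\varepsilon(B)}{\ln(1/\varepsilon)}=\frac{\beta\hbar}{R}.
\label{time}
\end{equation}
Result 1 shows that the left side is at most $\beta\hbar/R$. Suppose that it were less than $\beta\hbar/\gamma$ for some $\gamma>R$. A machine can always wait before it starts, so on each ball the error $e^{-\gamma s}$ could be reached at every large deadline $s$. The diagonal argument would then contradict (\ref{nogo}).

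\section{Spins, strong coupling and particles}
\subsection{Values of the optimal rate}
First let the $W_j$ span all traceless Hermitian matrices, so that nothing is known about $H$. A diagonal $K$ with one entry $0$ and $d-1$ entries $\ln(d-1)+i\pi$ has $Z=0$. Its imaginary part has spectral width $\pi$, and both facts survive the addition of a multiple of the identity. With (\ref{pi}) this gives $R=\pi$. The optimal rate is thus $\pi k_BT/\hbar$ in every dimension $d\ge2$, and the limiting rate for $\mathbf H$ is $2\pi k_BT/\hbar$.

For a spin $j$ with $K=xS_z$ we have $Z=\sinh[(2j+1)z/2]/\sinh(z/2)$ and $\|y\|=2j|y|$. Hence $R=4\pi j/(2j+1)$, which increases from $\pi$ to $2\pi$.

Now take an Ising ferromagnet of $N$ spins in an unknown uniform field. Then $K=K_0-x\mathcal M$, where $\mathcal M$ is the sum of the spins, and $\|y\|=2N|y|$. By the Lee-Yang theorem (\cite{LY}) all the zeros are imaginary. If $\pm i\vartheta_N$ are the nearest ones, then
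\begin{equation}
R=2N\vartheta_N .
\end{equation}
For independent spins $\vartheta_N=\pi/2$, so $R=\pi N$.

Suppose next that in zero field the law of $\mathcal M/N$ converges to two equal point masses at $\pm m$, as it does in the Curie-Weiss model (\cite{EN}). Since $|\mathcal M/N|\le1$, the ratio $Z(\zeta/N)/Z(0)$ converges to $\cosh m\zeta$ locally uniformly. Hurwitz's theorem gives $N\vartheta_N\to\pi/2m$, that is
\begin{equation}
R\to\pi/m\quad(m>0),\qquad R\to\infty\quad(m=0).
\end{equation}
For such a magnet, the optimal rate stays of order $k_BT/\hbar$ in the thermodynamic limit exactly when two phases coexist.

\subsection{Other equilibrium distributions}
Sections III and IV used only (\ref{type}), properties (a)-(d), and the description of $R$ as the width of the tube of holomorphy. They apply to two further problems.

The first is strong coupling to a known finite environment, where the target is the mean force state, as in (\cite{JCP}). Let $K_{\rm env}$ be $\beta$ times the sum of the environment and coupling Hamiltonians. We put $E(z)=\mathrm{Tr}_{\rm env}\,e^{-K(z)-K_{\rm env}}$. Properties (a)-(d) are unchanged, and Stahl's theorem again shows that $Z\ne0$ for $\|y\|<\pi$.

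The second is the setting of (\cite{badiali}), now with interactions and external fields. Consider distinguishable particles whose configuration $\mathbf r$ lies in a bounded open set, with Dirichlet conditions. Let $K_0$ contain the kinetic energy and a bounded continuous potential, and let the $W_j$ be bounded continuous potentials. Then $\|y\|=\sup W(y)-\inf W(y)$. We ask that the position density $\phi_s$ relax in $L^1$ to the equilibrium density $\phi_{\rm eq}=E/Z$, where $Z=\int E\,d\mathbf r$. By the Feynman-Kac formula (\cite{simon}),
\begin{equation}
E(z)(\mathbf r)=\int d\mu_{\mathbf r}\ \exp\Big(-\int_0^1W(z)(\mathbf r(u))\,du\Big).
\label{loops}
\end{equation}
Here $\mu_{\mathbf r}$ is the positive measure, associated with $K_0$, on loops of duration $\beta\hbar$ through $\mathbf r$.

We take for $\sigma$ the density $\phi_{\rm eq}$ at $x=0$, which is positive and continuous, and we put $\|X\|_\sigma=\mathop{\rm ess\,sup}|X|/\sigma$. The required properties are checked as follows.
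\begin{itemize}
\item The exponent in (\ref{loops}) is bounded by $C|z|$, which gives (a) and (b). The proof of (c) is unchanged.
\item We choose the $\psi_i$ smooth with compact support. This gives (d) for their densities, and places them in the domain of $K_0$, as needed for probing.
\item To hold a density $f$, the machine holds the wave function $\sqrt f$.
\item The bound (\ref{type}) remains valid because $W$ is bounded, and passing to the position density does not increase the norm.
\item Holomorphy of $E/Z$ in $L^1$ implies holomorphy for $\|\cdot\|_\sigma$. Near any point one applies Cauchy's formula on a small circle on which $Z\ne0$.
\end{itemize}
The loop measure is positive, and the loop average of $W(y)$ ranges over an interval of length at most $\|y\|$. So $Z\ne0$ for $\|y\|<\pi$, by the argument that led to (\ref{pi}). We obtain the following.

\medskip\noindent
\textbf{Result 3.} \emph{Results 1 and 2 and the formula (\ref{time}) hold for the mean force state and for the position density, with $R$ defined as the width of the largest tube to which the target extends holomorphically. In both cases $R\ge\pi$. For particles, the initial density is taken between two positive multiples of $\sigma$.}

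\medskip
For particles, $\mathbf H=-\int\phi_s\ln(\phi_s/\phi_{\rm eq})\,d\mathbf r$. When $\phi_{\rm eq}$ is uniform, this is the function of (\cite{badiali}). The value $\pi$ cannot be raised in general. For one particle in two identical disjoint boxes, with $W_1=\pm1/2$ on the two boxes, one box has probability $1/(1+e^z)$, which has a pole at $z=i\pi$.

\section{Conclusions}
The partition function fixes both the unit of relaxation and its optimal coefficient. The unit is $\beta\hbar$, and the coefficient is the distance $R$ to the complex zeros. Rates up to $\pi/\beta\hbar$ are available for every finite system, and nothing faster is possible when the Hamiltonian is completely unknown. The $\mathbf H$-theorem holds at all times, in the presence of interactions and external fields, for a dynamics obtained as a limit of unitary evolutions of system and bath.

These statements have limits. The optimal machines use unrestricted couplings, and we do not claim that a natural bath reaches their rate. The constants $C$ and $s_0$ depend on the size of the system and on the range $B$, and the long time limit is taken first. On a fixed narrow range the best rate may exceed $R/\beta\hbar$, and we have not determined it. At moderate accuracy the bounds of (\cite{abiuso}) and (\cite{JCP}) give information that ours does not. For particles we have treated the position density only, and the corresponding question for the full density matrix remains open.

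\end{document}
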